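\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fo}{\mathfrak{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Heff}{H_{\rm eff}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\begin{document}
\parskip=6pt

\title[Effective dynamics without multiscale analysis]
{Effective dynamics of a dressed electron in non-relativistic QED
without multiscale analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
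Bach, Chen, Faupin, Fr\"ohlich and Sigal proved that a dressed electron
in a slowly varying potential follows, for a long time, the Schr\"odinger
dynamics whose kinetic energy is the renormalized dispersion law. Their
argument rests on properties of the mass shell obtained by renormalization
group methods and iterative perturbation theory. We give a short,
self-contained proof that uses none of these results. They are replaced by
one quadratic form inequality, which we find by singling out the photon of
lowest energy. The proof also gives a smaller error.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the main theorem of \cite{BCFFS}.
That theorem concerns an electron coupled to the quantized radiation field
and to a slowly varying potential. It says that the main effect of the field
is to replace the kinetic energy $p^2/2$ by the energy $E(p)$ of a dressed
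electron of momentum $p$. The corresponding result for massive bosons is due
to Teufel and Spohn \cite{TS}; heavy particles coupled to a massless scalar
field are treated in \cite{TT}.

For photons, the difficulty is that $E(p)$ is not separated from the rest
of the spectrum, so that it is unclear how regularly the dressed state
depends on $p$. The proof in \cite{BCFFS} takes as input the regularity of
$E$, a spectral gap, bounds on the vacuum overlap and the photon number, and
a nearly optimal rate of convergence as the infrared cutoff is removed.
These come from \cite{BCFS,Ch,CF,CFP,FP} and rest on an induction over
energy scales, by the renormalization group or by the method of Pizzo
\cite{Pi}. Hasler and Siebert \cite{HS} construct dressed states without
such an induction, by compactness, but for almost every $p$ and along
subsequences. Here we prove everything that is needed directly. We use only
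textbook facts about Fock space and the perturbation theory of an isolated
eigenvalue.

Let $\Fo$ be the bosonic Fock space over $L^2(\R^3\times\{1,2\})$, with
vacuum $\Omega$ and annihilation operators $b(k)$. The polarization index is
included in $k$ and is summed in $\int dk$. The photon number, energy and
momentum are
\[
N=\int b^*(k)b(k)\,dk,\quad H_f=\int |k|\,b^*(k)b(k)\,dk,\quad
P_f=\int k\,b^*(k)b(k)\,dk .
\]
With real transverse unit polarization vectors $\mathsf e(k)$, set
\[
A(x)=\int_{|k|\le1}\frac{\mathsf e(k)}{|k|^{1/2}}
\big(e^{ik\cdot x}b(k)+e^{-ik\cdot x}b^*(k)\big)\,dk .
\]
The Hamiltonian on $L^2(\R^3)\otimes\Fo$ is
\[
H^V=H+V_\e,\qquad H=\tfrac12\big(-i\nabla_x-\sqrt\alpha A(x)\big)^2+H_f,
\qquad V_\e(x)=V(\e x).
\]
We assume throughout that $V$ is real and bounded, and that
$\widehat V$ is integrable and supported in the unit ball. Let $U$ be
$e^{iP_f\cdot x}$ followed by the Fourier transform in $x$. Then
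\[
UHU^{-1}=\int^\oplus H(p)\,dp,\qquad
H(p)=\tfrac12\big(p-P_f-\sqrt\alpha A(0)\big)^2+H_f .
\]
(The sign of the charge is chosen to give the fiber operators of
\cite{BCFFS}. Conjugation by $(-1)^N$ reverses it.) We put
\[
E(p)=\inf\spec H(p),\qquad \Heff=E(-i\nabla_x)+V_\e,\qquad
\cS=\{p\in\R^3:|p|\le\tfrac13\}.
\]
For $p\in\cS$ and $0<\rho\le1$, let $\Phi^\rho(p)\in\Fo$ be the dressed
state of \cite{BCFFS}; its definition is recalled in \eqref{eq:Phi}. Fix a
smooth cutoff function $\chi$ supported in $\cS$. A wave function
$u\in L^2(\R^3)$ then determines the dressed one-electron state
\[
\cJ^\rho u=U^{-1}\big(\widehat u\,\chi\,\Phi^\rho\big).
\]

\begin{theorem}[\cite{BCFFS}]\label{thm:main}
There are $\alpha_0>0$ and $C<\infty$ with the following property. Let
$0\le\alpha\le\alpha_0$, $0<\e<\frac13$, $0\le\kappa<\frac13$,
$0<\delta<2(\frac13-\kappa)$ and $\rho=\e^{\frac23-\delta}$. If
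$\|u_0\|=1$ and $\|\nabla u_0\|\le\e^\kappa$, then for all $t\ge0$,
\begin{equation}\label{eq:main}
\big\|e^{-itH^V}\cJ^\rho u_0-\cJ^\rho e^{-it\Heff}u_0\big\|
\le C\big(\e^{\frac13-\frac\delta2+\kappa}\,t
+\e^{\frac43-\frac\delta2}\,t^2\big).
\end{equation}
For $t\le\e^{-2/3}$, the right side is at most
$2C\e^{\frac13-\frac\delta2+\kappa}\,t$.
\end{theorem}

In \cite{BCFFS} the constants $\alpha_0$ and $C$ may depend on $\delta$. We
deduce Theorem \ref{thm:main} from the following sharper bound.

\begin{theorem}\label{thm:sharp}
For $\frac12<\theta<1$ there are $\alpha_\theta>0$ and $C<\infty$ such that,
for $0\le\alpha\le\alpha_\theta$, $\e,\rho\in(0,1]$, normalized
$u_0\in H^1(\R^3)$ and $t\ge0$,
\[
\big\|e^{-itH^V}\cJ^\rho u_0-\cJ^\rho e^{-it\Heff}u_0\big\|
\le C\big(\e^\theta+\e\sqrt{\ln(1/\rho)}\,\big)\,t
+C\rho\,\big(\|\nabla u_0\|\,t+\e t^2\big).
\]
\end{theorem}

\begin{remark}
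For $\rho=\e$ and $\|\nabla u_0\|\le1$, the error is small for all
$t\ll\e^{-\theta}$, whereas \eqref{eq:main} requires $t\ll\e^{-2/3}$ at
best.
\end{remark}

\subsection{Outline of the proof}
As in \cite{BCFFS}, Duhamel's formula reduces the problem to two facts:
$\Phi^\rho(p)$ is H\"older continuous in $p$, and it is an approximate
eigenvector of $H(p)$. We state them in Section \ref{sec:cutoff} and carry
out the reduction in Section \ref{sec:dyn}.

The main tool is the operator $M$ that multiplies an $n$-photon wave
function by $\min_j|k_j|$. On the orthogonal complement of the vacuum, the
part of $H(p)-E(p)$ that leaves the softest photon alone is at least $cM$.
The part that creates or absorbs this photon is smaller by a factor
$\sqrt\alpha$. Hence
\[
H(p)-E(p)\ge cM\qquad\text{on }\Omega^\perp .
\]
This inequality treats all scales at once and takes the place of a spectral
gap. We prove it in Section \ref{sec:soft}, with an infrared cutoff and with
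a power of $M$ as a weight. In Section \ref{sec:IR} we combine it with the
pull-through formula. The result is an estimate $I\le C\alpha(1+I)$ for a
weighted photon number $I$ of the dressed ground state. Both facts follow
from the boundedness of $I$; see Section \ref{sec:holder} and Appendix
\ref{app}.

Several ingredients are borrowed. The dressing transformation, the form
\eqref{eq:L} of the dressed Hamiltonian and the use of \eqref{eq:mean} come
from \cite{Fr,Pi,CFP}. Photon number bounds from the pull-through formula
appear in \cite{Fr,CF}, and \cite{HS} relates them to the second derivative
of the energy. The expansion \eqref{eq:ito} is the It\^o (Clark--Ocone)
representation on Fock space, with $-|k|$ as time; see \cite{AL}. Obtaining
H\"older continuity by splitting at a scale that depends on $|p-p'|$ is an
idea used in \cite{BCFFS}. For the Nelson model, derivative bounds related
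to \eqref{eq:deriv} were proved by iterative perturbation theory in
\cite{DP}. To our knowledge, Lemma \ref{lem:key} and its use in Lemma
\ref{lem:IR} are new.

\section{Infrared cutoff and the dressed states}\label{sec:cutoff}

From now on $\alpha$ is small, depending on $\theta$. The constants $c,C>0$
depend only on $\theta$, $V$ and $\chi$. Norms and inner products of
three-component quantities include the sum over components.

We first recall some standard facts; see \cite{Sp}. Let $h,h'$ be real and
supported in $|k|\le1$. Write $b(h)=\int h(k)b(k)\,dk$,
$\varphi(h)=b(h)+b^*(h)$ and $|h|_*=\||k|^{-1/2}h\|$. With $b^\#$ denoting
$b$ or $b^*$,
\begin{equation}\label{eq:std}
\begin{gathered}
\|b^\#(h)\psi\|\le\|h\|\,\|(N+1)^{1/2}\psi\|,\qquad
\|b^\#(h)\psi\|\le|h|_*\|(H_f+1)^{1/2}\psi\|,\\
\|b^\#(h)b^\#(h')\psi\|\le C|h|_*|h'|_*\|(H_f+1)\psi\| .
\end{gathered}
\end{equation}
The Weyl operators $W(h)=\exp(b(h)-b^*(h))$ are unitary, preserve
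$\cD=D(P_f^2)\cap D(H_f)$, and satisfy $W(h)W(h')=W(h+h')$ and
\begin{equation}\label{eq:weyl}
\begin{gathered}
W(h)b(k)W(h)^*=b(k)+h(k),\\
\|(W(h)-W(h'))\psi\|\le2\|h-h'\|\,\|(N+1)^{1/2}\psi\| .
\end{gathered}
\end{equation}

For $0\le\sigma<1$ define
\[
g(k)=\sqrt\alpha\,\one_{\sigma\le|k|\le1}\frac{\mathsf e(k)}{|k|^{1/2}},
\qquad v=p-P_f-\varphi(g),\qquad H_\sigma(p)=\tfrac12v^2+H_f ,
\]
and $E_\sigma(p)=\inf\spec H_\sigma(p)$. By \eqref{eq:std} and the
Kato--Rellich theorem, $H_\sigma(p)$ is self-adjoint on $\cD$, and
$(H_\sigma(p)-H(p))(H(p)+1)^{-1}\to0$ in norm as $\sigma\searrow0$. In
particular $E_\sigma(p)\to E(p)$.

For $\sigma>0$ and $p\in\cS$, let $\Psi_\sigma(p)$ be a normalized ground
state of $H_\sigma(p)$. Put
\begin{equation}\label{eq:f}
\omega(k)=|k|-w\cdot k,\qquad f(k)=\frac{w\cdot g(k)}{\omega(k)},
\end{equation}
where $w=\nabla E_\sigma(p)$, and
\begin{equation}\label{eq:Phi}
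\Phi^\rho_\sigma(p)=W(\one_{|k|\le\rho}f)\,\Psi_\sigma(p),\qquad
\Phi^\rho(p)=\lim_{\sigma\searrow0}\Phi^\rho_\sigma(p).
\end{equation}
As in \cite[Section 5]{BCFFS}, the phase of $\Psi_\sigma(p)$ is fixed by
$\la\Omega,\Phi^1_\sigma(p)\ra>0$. The first part of the next proposition
shows that these definitions make sense.

\begin{proposition}\label{prop}
Let $\frac12<\theta<1$ and $0\le\alpha\le\alpha_\theta$. For $p,p'\in\cS$
and $0<\rho\le1$ the following hold.
\begin{enumerate}
\item For $\sigma>0$, $E_\sigma(p)$ is a simple eigenvalue, it is smooth in
$p$, $|\nabla E_\sigma(p)|\le\frac12$, and
$\la\Omega,W(f)\Psi_\sigma(p)\ra\ne0$. The limit in \eqref{eq:Phi} exists in
the norm of $\Fo$.
\item The dressed states are H\"older continuous:
\begin{equation}\label{eq:holder}
\|\Phi^\rho(p)-\Phi^\rho(p')\|
\le C\big(|p-p'|^\theta+|p-p'|\sqrt{\ln(1/\rho)}\,\big).
\end{equation}
\item The vector $\Phi^\rho(p)$ lies in $\cD$, and
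\begin{equation}\label{eq:quasi}
\|(H(p)-E(p))\Phi^\rho(p)\|\le C\rho\,|p| .
\end{equation}
\end{enumerate}
\end{proposition}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sharp}}
\label{sec:dyn}

We assume Proposition \ref{prop} for the moment. Extend
$\Theta=\chi\Phi^\rho$ by zero outside $\cS$, and put
$\beta=\e^\theta+\e\sqrt{\ln(1/\rho)}$. By \eqref{eq:holder} and the
smoothness of $\chi$, we have $\|\Theta(p)-\Theta(p')\|\le C\beta$ whenever
$|p-p'|\le\e$. By \eqref{eq:quasi}, $\cJ^\rho$ maps $L^2(\R^3)$ boundedly
into $D(H^V)$. Let $R=H^V\cJ^\rho-\cJ^\rho\Heff$. Since $U$ turns
multiplication by $e^{i\xi\cdot x}$ into the shift of $p$ by $\xi$,
\begin{align*}
(URu)(p)={}&\widehat u(p)\,(H(p)-E(p))\Theta(p)\\
&+(2\pi)^{-3/2}\int\widehat V(\xi)\,\widehat u(p-\e\xi)
\big(\Theta(p-\e\xi)-\Theta(p)\big)\,d\xi .
\end{align*}
Thus $R$ extends to a bounded operator, and \eqref{eq:quasi} and Minkowski's
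inequality give
\begin{equation}\label{eq:R}
\|Ru\|\le C\rho\|\nabla u\|+C\beta\|u\| .
\end{equation}
Let $u_t=e^{-it\Heff}u_0$. The commutator $[\nabla,\Heff]=\nabla V_\e$ has
norm at most $C\e$, so $\|\nabla u_t\|\le\|\nabla u_0\|+C\e t$. Inserting
this and \eqref{eq:R} into Duhamel's formula,
\[
e^{-itH^V}\cJ^\rho u_0-\cJ^\rho u_t
=-i\int_0^te^{-i(t-t')H^V}Ru_{t'}\,dt',
\]
we obtain Theorem \ref{thm:sharp}.

For Theorem \ref{thm:main}, take $\theta=\frac23$. Then
$\beta\le C\e^{2/3}\le C\e^{\frac13-\frac\delta2+\kappa}$ and
$\rho\le\rho^{1/2}=\e^{\frac13-\frac\delta2}$, which gives \eqref{eq:main}.
The last assertion holds because $\e t\le\e^{1/3}\le\e^\kappa$ for
$t\le\e^{-2/3}$. \qed

\section{The softest photon}\label{sec:soft}

Fix $\sigma>0$ and $p\in\cS$. Let $\Fo_\sigma\subset\Fo$ be the Fock space
over the shell $\sigma\le|k|\le1$. It reduces $H_\sigma(p)$. Denote the
bottom of the spectrum on $\Fo_\sigma$ by $\widetilde E$; then
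$\widetilde E\le\frac12p^2+\frac12\|g\|^2\le\frac18$, with $\Omega$ as trial
state. We have $H_\sigma(p-k)=H_\sigma(p)-k\cdot v+\frac12k^2$ and
$k\cdot v\le|k|(\frac13v^2+\frac34)\le|k|(\frac23H_\sigma(p)+\frac34)$.
Therefore, on $\Fo_\sigma$ and for $|k|\le1$,
\begin{equation}\label{eq:shift}
H_\sigma(p-k)+|k|-\widetilde E
\ge\tfrac13\big(H_\sigma(p)-\widetilde E\big)+\tfrac16|k| .
\end{equation}
If there are photons outside the shell, with momenta $k_1,\dots,k_n$ of sum
$k$, then $H_\sigma(p)$ acts on the remaining factor $\Fo_\sigma$ as
$H_\sigma(p-k)+\sum_j|k_j|$. This is at least
$\widetilde E+\frac16\min(|k|,1)$, by \eqref{eq:shift} if $|k|\le1$ and by
positivity otherwise. So $\widetilde E=E_\sigma(p)$, and all ground states
lie in $\Fo_\sigma$. We therefore work in $\Fo_\sigma$, and $k$ ranges over
the shell.

\subsection{The dressed Hamiltonian}
Let $w\in\R^3$ be arbitrary with $|w|\le\frac12$. Define $\omega$ and $f$ by
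\eqref{eq:f}, and set
\[
W=W(f),\qquad L=W\big(H_\sigma(p)-E_\sigma(p)\big)W^*\ge0,\qquad
\Gamma=W(v-w)W^* .
\]
Note that
$H_\sigma(p)=\frac12(v-w)^2+H_f-w\cdot P_f-\varphi(\omega f)
+w\cdot p-\frac12w^2$. By \eqref{eq:weyl}, conjugation with $W$ removes the
term $\varphi(\omega f)$, and we find
\begin{equation}\label{eq:L}
L=\tfrac12\Gamma^2+H_f-w\cdot P_f+\gamma,\qquad \Gamma=q-P_f-\varphi(G),
\end{equation}
where
\[
G=g+kf,\quad q=p-w-\la f,kf+2g\ra,\quad
\gamma=w\cdot p-\tfrac12w^2-\la f,\omega f\ra-E_\sigma(p).
\]
Since $\omega(k)\ge|k|/2$,
\begin{equation}\label{eq:fG}
|f(k)|\le2\sqrt\alpha\,|w|\,|k|^{-3/2},\quad
|G(k)|\le2\sqrt\alpha\,|k|^{-1/2},\quad |q|+|\gamma|\le C .
\end{equation}
In particular $\Gamma^2+H_f\le C(L+1)$. We also need
\begin{align*}
L_k&=W\big(H_\sigma(p-k)+|k|-E_\sigma(p)\big)W^*\\
&=\tfrac12(\Gamma-k)^2+H_f-w\cdot P_f+\omega(k)+\gamma .
\end{align*}
From $L_k-L=-k\cdot\Gamma+\frac12k^2+\omega(k)$ and \eqref{eq:shift} we get
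\begin{equation}\label{eq:Lk}
\begin{gathered}
\|(L_k-L-|k|)\psi\|\le C|k|\,\|(L+1)^{1/2}\psi\|,\\
\tfrac16(L+|k|)\le L_k\le C(L+|k|).
\end{gathered}
\end{equation}

\subsection{A weighted inequality}
Let $M$ act on the $n$-photon sector as multiplication by $\min_j|k_j|$, and
let $M\Omega=\Omega$. Then $\sigma\le M\le1$, and $M$ commutes with $H_f$
and $P_f$. So bounded functions of $M$ preserve the form domain
$D(|P_f|)\cap D(H_f^{1/2})$ of $L$. Let $\Pi_\tau=\one(M\ge\tau)$ be the
projection onto the states without photons of energy below $\tau$, and
define
\[
\psi_k=\Pi_{|k|}\,b(k)\psi .
\]
This is the state of the other photons, given that the softest one has
momentum $k$. A symmetric function of $k_1,\dots,k_n$ is determined by its
restriction to the region where $|k_1|$ is smallest, and this region carries
$1/n$ of its squared norm. Hence $\psi\mapsto(\psi_k)_k$ is unitary from
$\Omega^\perp$ onto $\int^\oplus\Fo_{|k|}\,dk$. It turns $M$, $H_f$, $P_f$
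into $|k|$, $H_f+|k|$, $P_f+k$. In particular, for real $a$ and any $\psi$,
\begin{equation}\label{eq:ito}
\|M^a\psi\|^2=|\la\Omega,\psi\ra|^2+\int|k|^{2a}\|\psi_k\|^2\,dk .
\end{equation}
For $\psi\perp\Omega$ in the form domain of $L$, put
\[
n_\psi(k)=\la\psi_k,(L+|k|)\psi_k\ra,\qquad
[\psi]_s^2=\int|k|^{2s-1}n_\psi(k)\,dk\ \ge\ \|M^s\psi\|^2 .
\]

\begin{lemma}\label{lem:key}
Let $0<s<1$. For small $\alpha$, and with constants that depend only on
$s$, every $\psi\perp\Omega$ in the form domain of $L$ satisfies
\[
c\,[\psi]_s^2\le\re\la M^{2s-1}\psi,L\psi\ra\le C\,[\psi]_s^2 .
\]
In particular, $\la\psi,L\psi\ra\ge c\|M^{1/2}\psi\|^2$.
\end{lemma}

\begin{proof}
Define $T\psi\in\Omega^\perp$ by $(T\psi)_k=G(k)\Pi_{|k|}\psi$. Thus $T$
creates a photon softer than all those present. By \eqref{eq:ito} and
\eqref{eq:fG}, for any $a>0$ and any $\psi$,
\[
\|M^{a-1}T\psi\|^2\le C\alpha\int_0^1\tau^{2a-1}\|\Pi_\tau\psi\|^2\,d\tau
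=\frac{C\alpha}{2a}\,\|M^a\psi\|^2 .
\]
We use this with $a=s$ and $a=1-s$ and take adjoints. For $Z=T+T^*$ we
obtain
\begin{equation}\label{eq:Z}
\|M^{s-1}ZM^{-s}\|=\|M^{-s}ZM^{s-1}\|\le C\sqrt\alpha .
\end{equation}

The commutation relations give
$(b^*(G)\psi)_k=(T\psi)_k+\Pi_{|k|}b^*(G)\psi_k$. So $b^*(G)-T$ vanishes on
$\Omega$ and acts on the fiber $\Fo_{|k|}$ as $\Pi_{|k|}b^*(G)\Pi_{|k|}$. Its
adjoint $b(G)-T^*$ is then also fibered. It follows that
$\Gamma_d=\Gamma+Z$ commutes with $M$, preserves $\Omega^\perp$, and
satisfies
\[
(\Gamma_d\psi)_k=\Pi_{|k|}(\Gamma-k)\psi_k .
\]
Let $L_d$ be the quadratic form \eqref{eq:L} with $\Gamma$ replaced by
$\Gamma_d$, and let $\phi=M^{2s-1}\psi$. Write $G_{<\tau}$ for the
restriction of $G$ to momenta of length less than $\tau$. The vector
$(1-\Pi_{|k|})(\Gamma-k)\psi_k=-b^*(G_{<|k|})\psi_k$ has norm
$\|G_{<|k|}\|\,\|\psi_k\|$. Therefore
\[
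\la\phi,L_d\psi\ra=\int|k|^{2s-1}\Big(\la\psi_k,L_k\psi_k\ra
-\tfrac12\|G_{<|k|}\|^2\|\psi_k\|^2\Big)\,dk .
\]
Since $\|G_{<|k|}\|^2\le C\alpha|k|^2$, \eqref{eq:Lk} shows that this lies
between $c[\psi]_s^2$ and $C[\psi]_s^2$.

It remains to compare $L$ with $L_d$. From
$|k|(\Gamma-k)^2\le C(L+|k|)$ we get $\|M^s\Gamma_d\psi\|\le C[\psi]_s$, and
then $\|M^s\Gamma\psi\|\le C[\psi]_s$ by \eqref{eq:Z}. Using \eqref{eq:Z}
again,
\begin{align*}
2|\la\phi,(L-L_d)\psi\ra|
&=|\la\Gamma_d\phi,Z\psi\ra+\la Z\phi,\Gamma\psi\ra|\\
&\le\|M^s\Gamma_d\psi\|\,\|M^{s-1}Z\psi\|
+\|M^{-s}Z\phi\|\,\|M^s\Gamma\psi\|\\
&\le C\sqrt\alpha\,[\psi]_s^2 .
\end{align*}
For small $\alpha$ this proves the lemma.
\end{proof}

\section{Infrared bounds on the ground state}\label{sec:IR}

Lemma \ref{lem:key} with $w=0$ gives $H_\sigma(p)-E_\sigma(p)\ge c\sigma$ on
$\Omega^\perp$, a subspace of codimension one. By the min-max principle,
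$E_\sigma(p)$ is a simple isolated eigenvalue on $\Fo_\sigma$. Analytic
perturbation theory \cite{Ka} shows that it is smooth in $p$, with a locally
smooth choice of normalized eigenvector $\Psi$, and that
$\nabla E_\sigma(p)=\la\Psi,v\Psi\ra$. In particular
$|\nabla E_\sigma(p)|\le(2E_\sigma(p))^{1/2}\le\frac12$.

From now on we take $w=\nabla E_\sigma(p)$ and $s=1-\theta\in(0,\frac12)$.
The kernel of $L$ is spanned by $W\Psi$, which is not orthogonal to $\Omega$
by Lemma \ref{lem:key}. Define $\Xi$ by
\[
L\Xi=0,\qquad\la\Omega,\Xi\ra=1 ,
\]
so that $\|\Xi\|\ge1$ and $\Phi^1_\sigma(p)=\Xi/\|\Xi\|$. Our choice of $w$
means that
\begin{equation}\label{eq:mean}
\la\Xi,\Gamma\Xi\ra=0 .
\end{equation}
Hence we can solve
\[
L\eta=\Gamma\Xi,\qquad\eta=(\eta_1,\eta_2,\eta_3).
\]
Subtracting multiples of $\Xi$, we arrange that $\eta_j\perp\Omega$. The
quantity to be estimated is
\[
I=\int|k|^{2s-2}\,\|(L+1)^{1/2}b(k)\Xi\|^2\,dk .
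\]

\begin{lemma}\label{lem:IR}
Uniformly in $\sigma>0$ and $p\in\cS$,
\begin{gather}
I+[\eta]_s+\|M^{s-1}\Xi\|+\|M^{s-1}\Gamma\Xi\|\le C,\label{eq:IR1}\\
\|(N+1)^{1/2}\Xi\|+\|(N+1)^{1/2}\Gamma\Xi\|+\|(H_f+1)\Xi\|\le C .
\label{eq:IR2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: $I$ is controlled by $\eta$.} The relation
\begin{equation}\label{eq:ccr}
b(k)\Gamma=(\Gamma-k)b(k)-G(k)
\end{equation}
implies $b(k)L=L_kb(k)-G(k)\cdot(\Gamma-\frac k2)$. Applied to $\Xi$, this
is the pull-through formula: for almost every $k$,
\[
b(k)\Xi=L_k^{-1}\,G(k)\cdot\big(L\eta-\tfrac k2\,\Xi\big).
\]
(Here $b(k)\Xi\in\Fo_\sigma$ because $N\le H_f/\sigma$. The identity first
holds when tested against vectors with finitely many photons, and these form
a core for $L_k$.)

Put $\tau=|k|$. Since $L+1\le(L+\tau)/\tau$, \eqref{eq:Lk} gives
$\|(L+1)^{1/2}L_k^{-1}\|\le6/\tau$. We combine this with the resolvent
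identity
\[
L_k^{-1}=(L+\tau)^{-1}-L_k^{-1}(L_k-L-\tau)(L+\tau)^{-1}
\]
and the first bound in \eqref{eq:Lk}, and obtain
\[
\|(L+1)^{1/2}b(k)\Xi\|\le C|G(k)|\,\big(\|\Xi\|+m(\tau)\big),
\]
where $m(\tau)=\|(L+1)^{1/2}(L+\tau)^{-1}L\eta\|$. Split
$\eta=\Pi_\tau\eta+(1-\Pi_\tau)\eta$. The spectral theorem, followed by the
upper bound of Lemma \ref{lem:key} with $s=\frac12$, gives
\begin{align*}
m(\tau)^2&\le2\|(L+1)^{1/2}\Pi_\tau\eta\|^2
+\frac2\tau\,\|L^{1/2}(1-\Pi_\tau)\eta\|^2\\
&\le C\int\frac{n_\eta(k')}{\max(|k'|,\tau)}\,dk' .
\end{align*}
Because $0<s<\frac12$, we have
$\int_0^\infty\tau^{2s-1}\max(r,\tau)^{-1}d\tau=Cr^{2s-1}$. Therefore
\begin{equation}\label{eq:step1}
I\le C\alpha\int_0^1\tau^{2s-1}\big(\|\Xi\|^2+m(\tau)^2\big)\,d\tau
\le C\alpha\,\big(\|\Xi\|^2+[\eta]_s^2\big).
\end{equation}
The right side is finite, since $\sigma>0$.

\emph{Step 2: $\eta$ is controlled by $I$.} By \eqref{eq:ito} and
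$\|\psi_k\|\le\|b(k)\psi\|$,
\[
\|\Xi\|^2\le\|M^{s-1}\Xi\|^2\le1+I .
\]
By \eqref{eq:ccr}, $\Gamma^2\le C(L+1)$ and \eqref{eq:fG},
\begin{equation}\label{eq:bGamma}
\int|k|^{2s-2}\|b(k)\Gamma\Xi\|^2\,dk\le C\big(I+\|\Xi\|^2\big)\le C(1+I).
\end{equation}
Also $|\la\Omega,\Gamma\Xi\ra|\le C\|\Xi\|$, so \eqref{eq:ito} yields
$\|M^{s-1}\Gamma\Xi\|^2\le C(1+I)$. Now Lemma \ref{lem:key} gives
\[
c\,[\eta]_s^2\le\re\la M^{2s-1}\eta,\Gamma\Xi\ra
\le[\eta]_s\,\|M^{s-1}\Gamma\Xi\| ,
\]
and hence $[\eta]_s^2\le C(1+I)$.

\emph{Step 3.} Inserting these bounds into \eqref{eq:step1}, we find
$I\le C\alpha(1+I)$. For small $\alpha$ it follows that $I\le1$, and Step 2
gives \eqref{eq:IR1}. Finally, \eqref{eq:IR2} follows from
$\|N^{1/2}\Xi\|^2\le I$, from \eqref{eq:bGamma}, and from
\[
\|H_f\Xi\|^2=\int|k|\,\la b(k)\Xi,(H_f+|k|)b(k)\Xi\ra\,dk\le CI .\qedhere
\]
\end{proof}

\section{H\"older continuity and the limit $\sigma\searrow0$}
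\label{sec:holder}

We now complete the proof of parts (1) and (2) of Proposition \ref{prop}.
Derivatives are taken with respect to $p$.

\emph{Step 1: the energy.} Differentiating the eigenvalue equation gives
$(H_\sigma(p)-E_\sigma(p))\partial_j\Psi=-(v_j-w_j)\Psi$. Thus, if
$W\Psi=a\,\Xi$, then $W\partial_j\Psi+a\eta_j$ is a multiple of $\Xi$.
Differentiating $w_i=\la\Psi,v_i\Psi\ra$ and using \eqref{eq:mean}, we get
\[
\partial_j\partial_iE_\sigma(p)
=\delta_{ij}-2\|\Xi\|^{-2}\re\la\eta_j,\Gamma_i\Xi\ra .
\]
Since $M^{1-s}\le M^s$, the inner product is bounded by
$\|M^s\eta\|\,\|M^{s-1}\Gamma\Xi\|\le C$. Moreover, $E_\sigma$ is even by
reflection symmetry, so $w=0$ at $p=0$. We conclude that
\begin{equation}\label{eq:w}
|\partial_jw|\le C,\qquad|w|\le C|p|,\qquad
|\partial_jf(k)|\le C|k|^{-3/2}.
\end{equation}

\emph{Step 2: the ground state.} Let $h=\partial_jf$. Since
$W\Psi\in D(N)$, the vector $\Xi=W\Psi/\la\Omega,W\Psi\ra$ is differentiable,
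and by Step 1,
\[
\partial_j\Xi=\big(b(h)-b^*(h)\big)\Xi-\eta_j+z\,\Xi
\]
for some $z\in\mathbb C$. Taking the vacuum component shows that
$z=-\la\Omega,b(h)\Xi\ra$. By the Schwarz inequality,
$\|b(h)\Xi\|\le\||k|^{1-s}h\|\,I^{1/2}\le C$. For $0<\tau\le1$,
\eqref{eq:std} and Lemma \ref{lem:IR} give
\[
\|\Pi_\tau b^*(h)\Xi\|\le\|\one_{|k|\ge\tau}h\|\,\|(N+1)^{1/2}\Xi\|
\le C\tau^{-s},\qquad\|\Pi_\tau\eta_j\|\le C\tau^{-s}.
\]
Together with the bound on $M^{s-1}\Xi$, this proves
\begin{equation}\label{eq:deriv}
\|\Pi_\tau\partial_j\Xi\|\le C\tau^{-s},\qquad
\|(1-\Pi_\tau)\Xi\|\le C\tau^{1-s}.
\end{equation}
The projection $\Pi_\tau$ does not depend on $p$. Choosing $\tau=|p-p'|$, we
obtain
\[
\|\Xi(p)-\Xi(p')\|\le C|p-p'|\,\tau^{-s}+C\tau^{1-s}\le C|p-p'|^\theta .
\]
The same bound holds for $\Xi/\|\Xi\|$, because $\|\Xi\|\ge1$. Now
\begin{equation}\label{eq:PhiXi}
\Phi^\rho_\sigma(p)=W(-\one_{|k|>\rho}f)\,\Xi/\|\Xi\| ,
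\end{equation}
and $\|\one_{|k|>\rho}\,\partial_jf\|\le C\sqrt{\ln(1/\rho)}$ by
\eqref{eq:w}. So \eqref{eq:weyl} and \eqref{eq:IR2} give \eqref{eq:holder}
for $\Phi^\rho_\sigma$, uniformly in $\sigma$.

\emph{Step 3: removal of the cutoff.} The functions $E_\sigma$ converge
pointwise and have uniformly bounded second derivatives on $\cS$. By the
Arzel\`a--Ascoli theorem, $w=\nabla E_\sigma(p)$ converges as
$\sigma\searrow0$. By \eqref{eq:fG} and dominated convergence, $q$ and
$\gamma$ converge too, and $G$ converges in the norm $|\cdot|_*$.

Let $\sigma<\sigma'$, and mark the objects belonging to $\sigma'$ by a
prime. Then $\Xi'\in\Fo_\sigma$ and $\Xi-\Xi'\perp\Omega$. Since $L\Xi=0$
and $L'\Xi'=0$, Lemma \ref{lem:key} gives
\begin{align*}
c\|M^{1/2}(\Xi-\Xi')\|^2&\le\la\Xi',L\Xi'\ra\\
&=\tfrac12\big(\|\Gamma\Xi'\|^2-\|\Gamma'\Xi'\|^2\big)
+\big\la\Xi',\big((w'-w)\cdot P_f+\gamma-\gamma'\big)\Xi'\big\ra .
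\end{align*}
By \eqref{eq:std} and \eqref{eq:IR2}, the right side tends to zero as
$\sigma,\sigma'\searrow0$. For every $\tau\in(0,1]$, \eqref{eq:deriv} gives
\[
\|\Xi-\Xi'\|\le\tau^{-1/2}\|M^{1/2}(\Xi-\Xi')\|+C\tau^{1-s}.
\]
Hence $\Xi$ converges in norm as $\sigma\searrow0$. So does
$\Phi^\rho_\sigma(p)$, by \eqref{eq:PhiXi}, \eqref{eq:weyl} and
\eqref{eq:IR2}. The bound \eqref{eq:holder} passes to the limit. \qed

\appendix

\section{Proof of Estimate \eqref{eq:quasi}}\label{app}

Let $f_\rho=\one_{|k|\le\rho}f$ and $W_\rho=W(f_\rho)$. Since
$W\Phi^\rho_\sigma(p)=W_\rho\Xi/\|\Xi\|$,
\[
\|(H_\sigma(p)-E_\sigma(p))\Phi^\rho_\sigma(p)\|\le\|W_\rho^*LW_\rho\,\Xi\| .
\]
By \eqref{eq:weyl}, conjugation with $W_\rho^*$ adds $X$ to $\Gamma$ and $Y$
to $H_f-w\cdot P_f$, where
\[
X=\varphi(kf_\rho)+\la f_\rho,2G-kf_\rho\ra,\qquad
Y=-\varphi(\omega f_\rho)+\la f_\rho,\omega f_\rho\ra .
\]
Set $B=\sum_j[\Gamma_j,X_j]=b(k^2f_\rho)-b^*(k^2f_\rho)$. From \eqref{eq:L}
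and $L\Xi=0$,
\[
W_\rho^*LW_\rho\,\Xi
=\big(X\cdot\Gamma+\tfrac12B+Y+\tfrac12X^2\big)\Xi .
\]
By \eqref{eq:fG},
\[
\||k|f_\rho\|+\int|f_\rho|\big(|G|+|k||f_\rho|\big)\,dk\le C|w|\rho,
\qquad|kf_\rho|_*^2\le C|w|^2\rho .
\]
Thus, by \eqref{eq:std}, each of $X_j$, $B$, $Y$ is bounded by $C|w|\rho$
relative to $(N+1)^{1/2}$, and $X^2$ is bounded by $C|w|^2\rho$ relative to
$H_f+1$. Now \eqref{eq:IR2} and \eqref{eq:w} give
$\|W_\rho^*LW_\rho\,\Xi\|\le C\rho|p|$. Consequently, for every
$\psi\in\cD$,
\[
\big|\big\la(H_\sigma(p)-E_\sigma(p))\psi,\Phi^\rho_\sigma(p)\big\ra\big|
\le C\rho\,|p|\,\|\psi\| .
\]
We let $\sigma\searrow0$. Since $H(p)$ is self-adjoint on $\cD$, it follows
that $\Phi^\rho(p)\in\cD$ and that \eqref{eq:quasi} holds. This completes
the proof of Proposition \ref{prop}. \qed

\end{document}
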